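\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{constr}[subsubsection]{Construction}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{warn}[subsubsection]{Warning}
\newtheorem{exam}[subsubsection]{Example}
\DeclareMathOperator{\Eis}{Eis}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\newcommand{\BA}{\mathbb A}
\newcommand{\BR}{\mathbb R}
\newcommand{\BC}{\mathbb C}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\CH}{\mathcal H}
\newcommand{\bh}{\mathbf h}
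\newcommand{\sL}{\mathsf L}
\newcommand{\sD}{\mathsf D}
\newcommand{\pf}[1][Proof]{\smallskip\noindent\emph{#1.} }
\newcommand{\done}[1]{\hfill$\square$[#1]\medskip}

\begin{document}

\title[Deligne--Lusztig duality over number fields]{Deligne--Lusztig duality for automorphic functions over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct the invariant bilinear form of Drinfeld and Wang for every connected reductive group over every global field, and we invert the operator that represents it. The inverse is the alternating sum of the operators $\Eis_P\circ\CT_P$. Such a theory was known for $SL_2$, and for split groups over function fields. The global part of the proof is a function-level version of the cancellation argument behind the automorphic gluing theorem of Beraldo and Chen. The local part is an inversion theorem which may be useful elsewhere: over $\BR$ and $\BC$, the intertwining operator of any parabolic subgroup is bijective on smooth $K$-finite functions with one-sided support, whatever their growth.
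\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper solves a problem posed by Drinfeld and Wang. We construct, for automorphic functions over number fields, the counterpart of the miraculous duality and of the Deligne--Lusztig duality on $\Bun_G$. Three aspects of the result deserve mention:
\begin{itemize}
\item it applies to every connected reductive group, at every level and for every archimedean $K$-type;
\item it shows that a symmetry found in the geometric Langlands program persists over fields for which there is no stack $\Bun_G$;
\item it provides an archimedean version of an inversion theorem of Bezrukavnikov and Kazhdan, whose absence was the obstacle to solving the problem.
\end{itemize}

\subsection{Rough statement of the main result}

Let $G$ be a connected reductive group over a global field $F$, with ring of adeles $\BA$. Let $\CA$ be the space of smooth $K$-finite functions on $G(F)\backslash G(\BA)$. No growth condition is imposed. To a parabolic subgroup $P$ one attaches the constant term $\CT_P$, the Eisenstein operator $\Eis_P$, and the intertwining operator $R_P$ from $P$ to an opposite parabolic $\bar P$. Let $r_P$ be the corank of $P$. Ignoring convergence, our main theorem reads
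\[
\Big(\sum_P(-1)^{r_P}\Eis_P\circ\CT_P\Big)^{-1}=\sum_P(-1)^{r_P}\Eis_P\circ R_P^{-1}\circ\CT_{\bar P},
\]
where $P$ runs over the standard parabolics. Neither sum is defined on all of $\CA$, and the existence of $R_P^{-1}$ is part of the assertion.

\begin{exam}
For $G=SL_2$, the two operators are $1-\Eis_B\circ\CT_B$ and $1-\Eis_B\circ R_B^{-1}\circ\CT_{\bar B}$.
\end{exam}

\subsection{The problem of Drinfeld and Wang}

Gaitsgory \cite{Gai} proved that the category of D-modules on $\Bun_G$ is self-dual in a non-standard way. Chen \cite{Che} showed that this duality is governed by an alternating complex of Eisenstein and constant term functors.

Drinfeld and Wang \cite{DW} found the function-theoretic meaning of Gaitsgory's duality. It is an invariant symmetric bilinear form on the subspace $\CA_c\subset\CA$ of compactly supported functions. They developed the theory for $SL_2$ over any global field, and expressed the hope that it extends to all reductive groups.

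Wang \cite{Wan} obtained the extension for split groups over function fields. He defined the form, represented it by an operator, and proved the inversion formula above. His local input is the inversion of non-archimedean intertwining operators in \cite[Theorem 7.6]{BK}. For number fields, he remarks in \cite[\S1.1]{Wan} that the definition extends to $K$-invariant functions. He leaves the definition on all of $\CA_c$ as a problem, pointing to the archimedean intertwining operator as the missing piece. To our knowledge this problem has remained open.

\subsection{The duality and the bilinear form}

Let $\CC_P$ be the space of smooth $K$-finite functions on $U_P(\BA)M_P(F)\backslash G(\BA)$. The logarithms of the modulus characters of the maximal parabolics containing $P$ define a height function $\bh_P:G(\BA)\to\BR^{r_P}$. Let $\CC_P^+$ (resp.\ $\CC_P^-$) consist of the functions on whose support $\bh_P$ is bounded below (resp.\ above). Full definitions are in \S\ref{sect-prelim}.

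\begin{thm}\label{thm-inv}
For every parabolic $P$, the operator $R_P:\CC_P^+\to\CC_{\bar P}^-$ is bijective.
\end{thm}

Put
\[
\CA^\pm:=\{f\in\CA\mid \CT_Pf\in\CC_P^\pm\text{ for all }P\}.
\]
We have $\CA_c\subset\CA^-$, and $\CA^+$ plays the role of Wang's space of pseudo-compactly supported functions. The operator $\Eis_P$ is defined on $\CC_P^+$. So Theorem \ref{thm-inv} allows us to set
\begin{align*}
\sL f&:=\sum_{P\text{ standard}}(-1)^{r_P}\Eis_P R_P^{-1}\CT_{\bar P}f, && f\in\CA^-,\\
\sD f&:=\sum_{P\text{ standard}}(-1)^{r_P}\Eis_P\CT_Pf, && f\in\CA^+.
\end{align*}

\begin{thm}[Deligne--Lusztig duality]\label{thm-main}
These formulas define mutually inverse isomorphisms
\[\sL:\CA^-\rightleftarrows\CA^+:\sD.\]
They commute with $G(\BA_f)$ and, over a number field, with $(\mathfrak g_\infty,K_\infty)$.
\end{thm}

\begin{thm}[The Drinfeld--Wang form]\label{thm-form}
The bilinear form
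\[
\CB(f_1,f_2):=\int_{G(F)\backslash G(\BA)}\sL f_1\cdot f_2
\]
on $\CA_c$ is symmetric, non-degenerate and invariant.
\end{thm}

\begin{warn}
Over a number field one cannot replace $\CA^-$ by $\CA_c$ in Theorem \ref{thm-main}. Cusp forms lie in $\CA^+\cap\CA^-$ and are fixed by $\sL$, whereas a non-zero cusp form for $SL_2$ never has compact support.
\end{warn}

\begin{rem}
Over a function field, with $G$ semisimple, we do have $\CA^-=\CA_c$: far out in a Siegel set, a function agrees with one of its proper constant terms \cite[I.2.7]{MW}. So we recover Wang's theorem and extend it to non-split groups. For general $G$, Wang uses a different overall sign and also asks that supports be compact modulo $G(\BA)^1$. This condition is preserved by our operators, since they commute with multiplication by smooth functions on $G(\BA)/G(\BA)^1$.
\end{rem}

\subsection{Proving that $\sL$ is an isomorphism}

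The global argument follows the key step in the automorphic gluing theorem of Beraldo and Chen \cite[\S6]{BC}. They compute the constant term of a colimit of Eisenstein series indexed by parabolics. They filter it by Bruhat cells, match parabolics that differ by one simple root, and show that matched terms cancel. Only the two extreme cells require further work.

We run this cancellation for two kinds of families of functions, which we call gluing data of sign $+$ and $-$. For the first kind only the open cell survives, and for the second only the closed cell. The two resulting formulas imply that $\sL$ and $\sD$ are inverse to each other. Cancellations of this sort have a long history; compare \cite[Lemma 1.1]{Art80} and, over function fields, \cite[\S6]{Wan}.

To produce the gluing data of sign $-$ we need to invert $R_P$, and this is the main new step. Locally, $R_P$ is convolution on the non-commutative group $M_P$ with a measure of non-compact support. The Fourier transform of this measure converges only on a cone, so the Paley--Wiener theorem does not apply to its inverse. We cut the desired inverse into slices on which $\bh_P$ is bounded. On the Fourier side a slice is a contour integral. We show that this integral is entire, has exponential type, and satisfies the Arthur--Campoli relations. Each slice is then a compactly supported distribution, and the slices can be reassembled. The argument works over all local fields at once.

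\subsection{Structure of the paper}

Section \ref{sect-prelim} fixes notation and recalls the local results we use. Section \ref{sect-inv} proves Theorem \ref{thm-inv}. Section \ref{sect-cancel} contains the cancellation lemma. Section \ref{sect-proof} deduces Theorems \ref{thm-main} and \ref{thm-form}, together with a functional equation for Eisenstein series.

\section{Preliminaries}\label{sect-prelim}

In \S\ref{ssec-heights} and \S\ref{ssec-ops} we define the global spaces and operators. In \S\ref{ssec-PW} and \S\ref{ssec-J} we recall the Paley--Wiener theorem and the standard facts on local intertwining operators.

\subsection{Parabolic subgroups and heights}\label{ssec-heights}

Fix a minimal parabolic $F$-subgroup $P_0$ with Levi subgroup $M_0$. Let $\Par$ be the set of parabolic $F$-subgroups containing $M_0$. We write $P=M_PU_P$ with $M_P\supset M_0$, and $\bar P=M_P\bar U_P$ for the opposite parabolic. We call $P$ \emph{standard} if $P\supset P_0$. For $P,Q\in\Par$, put
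\[P\circ Q:=(P\cap Q)U_P.\]
This is a parabolic contained in $P$, with Levi subgroup $M_P\cap M_Q$.

Fix a maximal compact subgroup $K=\prod K_v$, with each $K_v$ in good position relative to a minimal Levi $F_v$-subgroup of $M_0$, and $K_v=G(\mathcal O_v)$ for almost all $v$. For unipotent $U$, we give $[U]:=U(F)\backslash U(\BA)$ volume $1$.

For $Q\in\Par$, define $h_Q(qx):=\log\delta_Q(q)$ for $q\in Q(\BA)$ and $x\in K$. Let $\bh_P$ be the tuple of the $h_Q$, where $Q$ runs over the $r_P$ maximal proper parabolics containing $P$. Inequalities between tuples are meant coordinatewise. On $M_P(\BA)$, the map $\bh_P$ is a homomorphism and $\bh_{\bar P}=-\bh_P$.

\begin{lem}\label{lem-height}
Let $C\subset G(\BA)$ be compact and let $T\in\BR$.
\begin{itemize}
\item[(1)] The function $\bh_P$ is bounded above on $G(F)C$. Only finitely many $\gamma\in P(F)\backslash G(F)$ satisfy $\bh_P(\gamma g)\ge-T$ for some $g\in C$.
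\item[(2)] The function $\bh_P$ is bounded above on $\bar U_P(\BA)$. The elements $\bar u\in\bar U_P(\BA)$ with $\bh_P(\bar ug)\ge-T$ for some $g\in C$ form a relatively compact set.
\item[(3)] For almost all $v$, we have $\bh_P\le0$ on $\bar U_P(F_v)$, and outside $\bar U_P(\mathcal O_v)$ some coordinate is at most $-\log q_v$.
\end{itemize}
\end{lem}

\pf Let $e_Q$ span the line $\wedge^{\rm top}\operatorname{Lie}U_Q$ in the exterior algebra of $\operatorname{Lie}G$. The stabilizer of this line is $Q$. For a suitable $K$-invariant height, $h_Q(g)=-\log\|g^{-1}e_Q\|$. Right translation by $C$ changes this by a bounded amount, so we may take $C=\{1\}$. Then (1) holds because heights of rational points of projective space are bounded below, and only finitely many points have height below a given bound.

The vector $\bar u^{-1}e_Q$ is $e_Q$ plus vectors of lower weight. So its local norms are bounded below, by $1$ at almost all places. The map $\bar u\mapsto(\bar u^{-1}e_Q)_Q$ is an injective orbit map of a unipotent group on an affine space, hence a finite morphism. It is therefore proper on $F_v$-points, and for almost all $v$ only integral points have integral image. This gives (3), and (2) follows.
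\done{Lemma \ref{lem-height}}

\subsection{The Eisenstein, constant term and intertwining operators}\label{ssec-ops}

\begin{defn}
Let $\widetilde\CC_P$ be the space of smooth right $K$-finite functions on $U_P(\BA)\backslash G(\BA)$. Let $\widetilde\CC_P^+$ (resp.\ $\widetilde\CC_P^-$) be the subspace of functions supported in $\{\bh_P\ge-T\}$ (resp.\ $\{\bh_P\le T\}$) for some $T$. The spaces $\CC_P$ and $\CC_P^\pm$ are the left $M_P(F)$-invariants in these.
\end{defn}

The support conditions are stable under right translation and under conjugation of $P$ by the Weyl group. For $P\subset Q$, and for $P'$ with $M_{P'}=M_P$, put
\begin{gather*}
\CT^Q_P\phi(g):=\int_{[U_P]}\phi(ug)\,du,\qquad
\Eis_P^Q\phi(g):=\sum_{\gamma\in P(F)\backslash Q(F)}\phi(\gamma g),\\
R_{P'|P}\,\phi(g):=\int_{(U_{P'}\cap\bar U_P)(\BA)}\phi(ug)\,du.
\end{gather*}
We omit the superscript when $Q=G$, and write $R_P:=R_{\bar P|P}$. Lemma \ref{lem-height} has the following consequences:
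\begin{itemize}
\item for $\phi\in\CC_P^+$, the sum $\Eis_P^Q\phi$ is locally finite and lies in $\CC_Q^+$;
\item for $\phi\in\widetilde\CC_P^+$, the integrand of $R_{P'|P}\phi(g)$ has compact support, locally uniformly in $g$;
\item $\CA_c\subset\CA^-$.
\end{itemize}
The first two statements also hold for $|\phi|$, smoothness aside. This will justify our uses of Fubini's theorem.

\subsection{Recollection: the Paley--Wiener theorem}\label{ssec-PW}

Let $M$ be the group of points of a connected reductive group over a local field $k$, with a good maximal compact subgroup $K_M$. Fix a finite set $\Theta$ of $K_M$-types. Let $\CH_\Theta$ be the convolution algebra of compactly supported distributions on $M$ whose left and right $K_M$-types lie in $\Theta$. Its unit is denoted by $e_\Theta$.

Choose finitely many pairs $(B_j,\sigma_j)$, where $B_j\subset M$ is a parabolic with Levi subgroup $M_j$ and $\sigma_j$ is an irreducible unitary representation of $M_j$:
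\begin{itemize}
\item if $k$ is archimedean, $B_j$ is minimal and the $\sigma_j$ parametrize the principal series containing a type in $\Theta$;
\item otherwise the $\sigma_j$ are supercuspidal, and represent the Bernstein components containing a type in $\Theta$.
\end{itemize}
Put $\Lambda:=\bigsqcup_j\mathfrak a^*_{M_j,\BC}$. For $\lambda$ in the $j$-th component, let $\pi_\lambda$ be the representation induced from $\sigma_j\otimes e^\lambda$. In the compact picture, its $\Theta$-part is a finite-dimensional space $V_j$ independent of $\lambda$. The \emph{Fourier transform} of $\eta\in\CH_\Theta$ is the entire function $\hat\eta(\lambda):=\pi_\lambda(\eta)\in\End(V_j)$.

For a finite set $Z\subset\Lambda$ and $n\ge0$, let $A_{Z,n}$ be the finite-dimensional algebra of $n$-jets along $Z$ of Fourier transforms. We will use the growth condition
\begin{equation}\label{eqn-growth}
\|\Psi(\lambda)\|\le C(1+|\lambda|)^Ne^{b|\re\lambda|}\quad\text{for some }C,N,b.
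\end{equation}

\begin{thm}\label{thm-PW}
The Fourier transform is injective on $\CH_\Theta$. An entire function $\Psi$ is in its image provided that it satisfies \eqref{eqn-growth} and that its $n$-jet along $Z$ lies in $A_{Z,n}$ for all $Z$ and $n$.
\end{thm}

\pf Let $k$ be archimedean. Arthur's theorem \cite[Theorem III.4.1]{Art83}, for which see also \cite{BS}, says the following. The Fourier transform is a topological isomorphism from the smooth elements of $\CH_\Theta$ onto the space of entire functions with two properties. First, for some $b$ they satisfy \eqref{eqn-growth} with arbitrarily negative $N$; bounded $b$ corresponds to bounded support. Second, they satisfy all linear relations among derivatives at finitely many points that hold for Fourier transforms. The second property is the condition on jets.

Injectivity for distributions follows by convolving with smooth elements. Given $\Psi$, Arthur's theorem yields a continuous operator $T$ on smooth elements with $\widehat{Tf}=\Psi\hat f$. It satisfies $T(f*f')=T(f)*f'$. Let $f_n$ be an approximate identity multiplied on both sides by $e_\Theta$. The $Tf_n$ are supported in a fixed compact set, and for every test function $f$,
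\[
(Tf_n*f)(1)=T(f_n*e_\Theta fe_\Theta)(1)\longrightarrow T(e_\Theta fe_\Theta)(1).
\]
So $Tf_n$ converges weakly to some $\eta\in\CH_\Theta$, and $\hat\eta=\lim\Psi\hat f_n=\Psi$.

Let $k$ be non-archimedean. Injectivity holds because irreducible representations separate the elements of $\CH_\Theta$, and the relevant ones are subquotients of the $\pi_\lambda$. The condition on jets implies that $\Psi$ descends to the tori $X_j$ of unramified characters. By \eqref{eqn-growth} it is regular there, so it lies in $Y:=\bigoplus_j\End(V_j)\otimes\BC[X_j]$. This is a finite module over the Noetherian ring $\mathfrak Z$ given by the Bernstein center of our components \cite{Ber}. The Fourier transforms form a submodule $Y'\subset Y$. The condition on jets gives $\Psi\in Y'+\mathfrak m^nY$ for all $n$ and all maximal ideals $\mathfrak m\subset\mathfrak Z$. By Krull's intersection theorem, $\Psi\in Y'$.
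\done{Theorem \ref{thm-PW}}

\subsection{Recollection: local intertwining operators}\label{ssec-J}

Suppose that $M$ is a Levi subgroup of a reductive group $G$ over $k$. Let $B,B'$ be parabolics of $G$ with Levi subgroup $M_j$. Consider the standard intertwining operator $J_{B'|B}(\lambda)$ attached to $\sigma_j\otimes e^\lambda$, in the compact picture and on finitely many $K$-types. We need three facts; see \cite[\S\S1--3]{Art89} for archimedean $k$ and \cite[Chapter IV]{Wal} otherwise.
\begin{itemize}
\item[(J1)] The defining integral converges absolutely and locally uniformly when $\re\lambda(\beta^\vee)$ is large for all roots $\beta$ of $B$ that are not roots of $B'$. It continues meromorphically.
\item[(J2)] The operator is a product, over the reduced roots $\beta$ of this kind, of rank one operators $J_\beta(z)$ with $z=\lambda(\beta^\vee)$. Each is invertible for generic $z$.
\item[(J3)] If $k$ is archimedean, $J_\beta(z)$ is a rational matrix function of $z$ times a finite product of quotients $\Gamma(az+d)/\Gamma(az+d')$ with $a>0$. Otherwise it is a rational function of $e^{-az}$ for some $a>0$.
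\end{itemize}

\section{Inverting the intertwining operator}\label{sect-inv}

This section proves Theorem \ref{thm-inv}. In \S\ref{ssec-kernel} we write the local operator as a convolution and state the local inversion theorem. In \S\ref{ssec-fourier} we invert the Fourier transform of the kernel on a cone. In \S\ref{ssec-slice} we construct the inverse kernel slice by slice. In \S\ref{ssec-global} we return to the adeles.

Until \S\ref{ssec-global}, the letters $G$ and $P=MU$ denote groups of points over a local field $k$. We put $\bh:=(h_{Q_1},\dots,h_{Q_r})$, where $Q_1,\dots,Q_r$ are any proper parabolics with intersection $P$. The case needed later is $k=F_v$ and $\bh=\bh_P$. Lemma \ref{lem-height}(2) holds in this setting, with the same proof.

\subsection{The kernel of the intertwining operator}\label{ssec-kernel}

Fix a finite-dimensional subspace $E\subset C^\infty(K)$ stable under left and right translations. Let $\ell$ denote left translation on $E$. A function $\phi$ has \emph{type $E$} if $x\mapsto\phi(gx)$ lies in $E$ for every $g$. To such a function on $U\backslash G$ we attach
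\[
\Phi:M\to E,\qquad\Phi(m)(x):=\delta_P(m)^{-1/2}\phi(mx).
\]
We do the same for $\bar P$. An $\End(E)$-valued distribution $\eta$ on $M$ acts by
\[(\eta\Phi)(m):=\int_M\eta(dy)\,\Phi(my)\]
when the supports allow it. Write $[m]$ for the Dirac mass at $m$, and consider the idempotent
\[
e_P:=\int_{P\cap K}[p_M]\otimes\ell(p)\,dp,
\]
where $p_M$ is the image of $p$ in $M$. By the Iwasawa decomposition, $\phi\mapsto\Phi$ identifies smooth functions of type $E$ on $U\backslash G$ with the image of $e_P$.

\begin{constr}
Decompose $\bar u\in\bar U$ as $u\,m(\bar u)\,x(\bar u)\in UMK$, and put
\[
\kappa_{\bar u}:=\delta_P(m(\bar u))^{1/2}\,e_{\bar P}\big([m(\bar u)]\otimes\ell(x(\bar u))^{-1}\big)e_P,
\qquad\kappa:=\int_{\bar U}\kappa_{\bar u}\,d\bar u.
\]
The element $\kappa_{\bar u}$ does not depend on the decomposition, and $\bh$ takes the constant value $\bh(\bar u)$ on its support.
\end{constr}

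The substitution $\bar u\mapsto m\bar um^{-1}$ shows that the operator $\phi\mapsto\int_{\bar U}\phi(\bar u\,\cdot)\,d\bar u$ corresponds to $\Phi\mapsto\kappa\Phi$.

\begin{defn}
A closed subset $S\subset M$ is \emph{conical} if $\bh$ is bounded above on $S$ and $S\cap\{\bh\ge-T\}$ is compact for every $T$.
\end{defn}

If $S$ and $S'$ are conical, then $S\times S'\to M$ is proper with conical image. So distributions with conical support form an associative algebra under convolution. This algebra acts on the smooth functions $\Phi$ on whose support $\bh$ is bounded below. By Lemma \ref{lem-height}(2), $\kappa$ has conical support.

\begin{thm}[Local inversion]\label{thm-local}
There is a distribution $\xi=e_P\xi e_{\bar P}$ with conical support such that $\xi\kappa=e_P$ and $\kappa\xi=e_{\bar P}$.
\end{thm}

Thus the local intertwining operator is bijective between the spaces of $K$-finite functions with one-sided support. For split groups over non-archimedean fields, this bijectivity is known from \cite{BK} and \cite[\S2]{Wan}.

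\subsection{The Fourier transform of the kernel}\label{ssec-fourier}

Choose $\Theta$ so large that $e_P$ and $e_{\bar P}$ lie in $\CH:=\CH_\Theta\otimes\End(E)$. We use the notation of \S\ref{ssec-PW} for $\CH$; Theorem \ref{thm-PW} applies entry by entry. The projections $\hat e_P$ and $\hat e_{\bar P}$ are independent of $\lambda$. Their images are the type $E$ parts of the representations of $G$ induced from $\pi_\lambda$ via $P$ and $\bar P$. By induction in stages,
\[
\hat\kappa(\lambda):=\int_{\bar U}\hat\kappa_{\bar u}(\lambda)\,d\bar u=J_{B_j\bar U|B_jU}(\lambda).
\]
We also write $\hat\kappa$ for its meromorphic continuation.

For $s\in\BC^r$, twisting by the character $e^{s\cdot\bh}$ of $M$ gives a translation $\lambda\mapsto\lambda+s$ of $\Lambda$. Let $\beta$ be a root of $M_j$ in $U$. Then $s\mapsto s(\beta^\vee)$ is a non-zero linear form with non-negative coefficients. For $c>0$, define
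\[
\Omega:=\{\lambda\in\Lambda\mid\re\lambda(\beta^\vee)>c\text{ for all roots }\beta\text{ in }U\}.
\]
This set is stable under translation by any $s$ with $\re s\ge0$. Moreover, there is a constant $c_1$ such that
\begin{equation}\label{eqn-shift}
\lambda+c_1(1+|\re\lambda|)\cdot(1,\dots,1)\in\Omega\qquad\text{for all }\lambda\in\Lambda.
\end{equation}

\begin{lem}\label{lem-inverse}
For $c$ large enough, the following hold on $\Omega$.
\begin{itemize}
\item[(1)] The integral defining $\hat\kappa$ converges absolutely and locally uniformly.
\item[(2)] The operator $\hat\kappa(\lambda)$ is a bijection from the image of $\hat e_P$ to the image of $\hat e_{\bar P}$. Its inverse $\Psi(\lambda)=\hat e_P\Psi(\lambda)\hat e_{\bar P}$ is holomorphic and satisfies \eqref{eqn-growth}.
\item[(3)] For every finite $Z\subset\Omega$, the $n$-jet of $\Psi$ along $Z$ lies in $A_{Z,n}$.
\end{itemize}
\end{lem}

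\pf Part (1) is (J1). By (J2), (J3) and Stirling's formula, each $J_\beta(z)^{-1}$ is holomorphic on a right half-plane, where it is bounded by $C(1+|z|)^Ne^{b\re z}$. Taking the product gives (2).

For (3), put $A:=A_{Z,n}$. Multiplication by $e^{s\cdot\bh}$ is an automorphism of $\CH$, and it translates Fourier transforms by $s$. So for every $\eta\in\CH$ and every $s$, the jet of $\hat\eta(\cdot+s)$ along $Z$ lies in $A$.

Let $a(s)$ be the jet of $\hat\kappa(\cdot+s)$ along $Z$. By (J2) it is a meromorphic function of $s$. When $\re s$ is large, it is a convergent integral of elements of the finite-dimensional space $\hat e_{\bar P}A\hat e_P$. So it lies in this space for all generic $s$.

Now exchange $P$ and $\bar P$, and start from very negative $\re s$. The same argument shows that the jet $a'(s)$ of $J_{B_jU|B_j\bar U}(\cdot+s)$ lies in $\hat e_PA\hat e_{\bar P}$ for generic $s$.

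By (J2), both $a(s)$ and $a'(s)$ are invertible as jets of operators when $s$ is generic. The inverse of $a'(s)a(s)$ is then a polynomial in it, so it belongs to $\hat e_PA\hat e_P$. Therefore
\[
a(s)^{-1}=\big(a'(s)a(s)\big)^{-1}a'(s)\in A.
\]
By (2), the left side is holomorphic at $s=0$. Letting $s\to0$ proves (3).
\done{Lemma \ref{lem-inverse}}

\subsection{Proof of Theorem \ref{thm-local}: slicing}\label{ssec-slice}

For $\chi\in C_c^\infty(\BR^r)$, put
\[\tilde\chi(s):=(2\pi)^{-r}\int\chi(t)e^{-s\cdot t}dt.\]
Then $\chi(t)=\int\tilde\chi(s)e^{s\cdot t}ds$ along any contour $\re s=s_0$, where $ds$ is Lebesgue measure on the imaginary part. For every $n$,
\begin{equation}\label{eqn-chi}
|\tilde\chi(s)|\le C_n(1+|s|)^{-n}\sup_{t\in\supp\chi}e^{-\re s\cdot t}.
\end{equation}

\begin{constr}
For $\lambda\in\Lambda$, choose $s_0\in\BR^r$ with $\lambda+s_0\in\Omega$, and put
\[
\Psi^\chi(\lambda):=\int_{\re s=s_0}\tilde\chi(s)\,\Psi(\lambda+s)\,ds.
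\]
The integral converges by \eqref{eqn-chi} and Lemma \ref{lem-inverse}(2). The allowed $s_0$ form a non-empty convex open set, so by Cauchy's theorem the choice of $s_0$ is immaterial. Hence $\Psi^\chi$ is entire on $\Lambda$.
\end{constr}

Applied to $\hat\eta$ with $\eta\in\CH$, the same formula gives the Fourier transform of $\chi(\bh)\eta$.

\begin{lem}\label{lem-slice}
There are unique elements $\xi_\chi\in\CH$ with $\hat\xi_\chi=\Psi^\chi$. They satisfy:
\begin{itemize}
\item[(1)] $\chi'(\bh)\,\xi_\chi=\xi_{\chi'\chi}$;
\item[(2)] there is a constant $b'$ such that $\xi_\chi=0$ whenever $\supp\chi\subset\{t_i>b'\}$ for some $i$.
\end{itemize}
\end{lem}

\pf Choose $s_0$ as in \eqref{eqn-shift}, so that $|s_0|=O(1+|\re\lambda|)$. Then \eqref{eqn-chi} and Lemma \ref{lem-inverse}(2) show that $\Psi^\chi$ satisfies \eqref{eqn-growth} on all of $\Lambda$.

Given a finite set $Z\subset\Lambda$, choose one $s_0$ with $Z+s_0\subset\Omega$. Translation identifies $A_{Z+s,n}$ with $A_{Z,n}$. So by Lemma \ref{lem-inverse}(3), the jet of $\Psi^\chi$ along $Z$ is an integral of elements of $A_{Z,n}$, and lies in $A_{Z,n}$. Theorem \ref{thm-PW} now provides $\xi_\chi$.

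Part (1) holds after Fourier transform, because $\widetilde{\chi'\chi}$ is the convolution of $\tilde\chi'$ and $\tilde\chi$.

For (2), fix $\lambda$ and move the $i$-th coordinate of $s_0$ to $+\infty$. We remain in $\Omega$. The factor $\Psi(\lambda+s)$ grows at most like $e^{b'\re s_i}$ times a polynomial in $|s|$, with $b'$ independent of $\lambda$ and $\chi$. If $\supp\chi\subset\{t_i>b'\}$, then by \eqref{eqn-chi} the factor $\tilde\chi(s)$ decays faster. So $\Psi^\chi=0$.
\done{Lemma \ref{lem-slice}}

By Lemma \ref{lem-slice}(1), $\xi_\chi$ is supported in $\bh^{-1}(\supp\chi)$. Summing over a locally finite partition of unity on $\BR^r$, we obtain a distribution $\xi=e_P\xi e_{\bar P}$ with $\chi(\bh)\xi=\xi_\chi$ for all $\chi$. Every $\xi_\chi$ has compact support, and $\bh\le b'$ on $\supp\xi$ by Lemma \ref{lem-slice}(2). So $\supp\xi$ is conical.

It remains to compute $\xi\kappa$. Put $\chi_{\bar u}(t):=\chi(t+\bh(\bar u))$. Then
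\[
\chi(\bh)\cdot(\xi\kappa)=\int_{\bar U}\xi_{\chi_{\bar u}}\,\kappa_{\bar u}\,d\bar u,
\]
and the integrand vanishes outside a compact set. We have
\[
\widetilde{\chi_{\bar u}}(s)=e^{s\cdot\bh(\bar u)}\tilde\chi(s),\qquad
e^{s\cdot\bh(\bar u)}\hat\kappa_{\bar u}(\lambda)=\hat\kappa_{\bar u}(\lambda+s).
\]
Hence the Fourier transform of $\chi(\bh)\cdot(\xi\kappa)$ at $\lambda$ is
\[
\int_{\bar U}\int_{\re s=s_0}\tilde\chi(s)\Psi(\lambda+s)\hat\kappa_{\bar u}(\lambda+s)\,ds\,d\bar u
=\int_{\re s=s_0}\tilde\chi(s)\,\hat e_P\,ds=\chi(0)\hat e_P.
\]
The interchange is justified by Lemma \ref{lem-inverse}(1), since $\|\hat\kappa_{\bar u}(\lambda+s)\|$ does not depend on the imaginary part of $s$. By injectivity of the Fourier transform, $\chi(\bh)\cdot(\xi\kappa)=\chi(\bh)e_P$ for all $\chi$. Thus $\xi\kappa=e_P$. The same computation with the factors reversed gives $\kappa\xi=e_{\bar P}$.
\done{Theorem \ref{thm-local}}

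\subsection{Proof of Theorem \ref{thm-inv}: passing to the adeles}\label{ssec-global}

We return to the global notation and prove a little more than was stated. The definitions of \S\ref{ssec-kernel} make sense on $M_P(\BA)$, with $\bh=\bh_P$.

\begin{prop}\label{prop-adelic}
The operator $R_P:\widetilde\CC_P^+\to\widetilde\CC_{\bar P}^-$ is bijective. On functions of a fixed type, its inverse is given by a distribution on $M_P(\BA)$ with conical support.
\end{prop}

\pf It suffices to treat functions that are invariant under $K^\Sigma:=\prod_{v\notin\Sigma}K_v$ and of type $\bigotimes_{v\in\Sigma}E_v$, where $\Sigma$ is a large finite set of places. We arrange that, for $v\notin\Sigma$, Lemma \ref{lem-height}(3) holds and $\bar U_P(\mathcal O_v)$ has volume $1$. Since $\bh_{\bar P}=-\bh_P$ on $M_P(\BA)$, both support conditions say that $\bh_P$ is bounded below on $\supp\Phi$.

The kernel of $R_P$ is $\bigotimes_{v\in\Sigma}\kappa_v\otimes\kappa^\Sigma$. Theorem \ref{thm-local} inverts each $\kappa_v$ with $v\in\Sigma$. By Lemma \ref{lem-height}, we have $\kappa^\Sigma=e+\kappa'$. Here $e$ is the idempotent of $M_P(\BA^\Sigma)\cap K^\Sigma$, and $\kappa'$ has conical support, on which the coordinates of $\bh_P$ are non-positive with sum at most $-\log2$.

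So only finitely many powers of $\kappa'$ meet any region $\{\bh_P\ge-T\}$. The series $e+\sum_{n\ge1}(-\kappa')^n$ therefore has conical support, and it inverts $\kappa^\Sigma$. The tensor product of all these inverses has conical support and inverts $R_P$.
\done{Proposition \ref{prop-adelic}}

By the product formula, $R_P$ commutes with left translation by $M_P(F)$. So does its inverse, and we may pass to invariants.
\done{Theorem \ref{thm-inv}}

\section{The cancellation lemma}\label{sect-cancel}

In \S\ref{ssec-bruhat} we split $\CT_Q\circ\Eis_P$ according to Bruhat cells. In \S\ref{ssec-gluing} we introduce gluing data and identify the terms that coincide. In \S\ref{ssec-comb} we cancel them.

\subsection{The Bruhat terms}\label{ssec-bruhat}

For $Q\in\Par$, put
\[\Par_Q:=\{P\in\Par\mid P\cap M_Q\supset P_0\cap M_Q\}.\]
This set contains exactly one member of each orbit of the Weyl group of $M_Q$ on $\Par$. For $\phi\in\CC_P^+$, define
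\[
\mathsf T_{Q,P}\,\phi:=\Eis^Q_{Q\circ P}\,R_{Q\circ P|P\circ Q}\,\CT^P_{P\circ Q}\,\phi.
\]
The middle operator is integration over $(U_Q\cap\bar U_P)(\BA)$. If $P'=wPw^{-1}$ with $w\in G(F)$, write $\phi_{P'}(g):=\phi(w^{-1}g)$.

\begin{lem}\label{lem-bruhat}
We have $\CT_Q\Eis_P\phi=\sum_{P'}\mathsf T_{Q,P'}\,\phi_{P'}$, where $P'$ runs over the conjugates of $P$ in $\Par_Q$. All the sums and integrals involved converge absolutely.
\end{lem}

\pf This is the usual unfolding, as in \cite[II.1.7]{MW}. The parabolics $P'$ index $P(F)\backslash G(F)/Q(F)$. The double coset of $P'$ contributes
\[
\sum_{\gamma\in(P'\cap M_Q)(F)\backslash M_Q(F)}\ \int_{(P'\cap U_Q)(F)\backslash U_Q(\BA)}\phi_{P'}(u\gamma g)\,du
\]
to $\CT_Q\Eis_P\phi(g)$. Integrating first over $[P'\cap U_Q]$ produces $\CT^{P'}_{P'\circ Q}\phi_{P'}$. What remains is an integral over $(U_Q\cap\bar U_{P'})(\BA)$, followed by $\Eis^Q_{Q\circ P'}$. Absolute convergence holds because $\Eis_P|\phi|$ is continuous and $[U_Q]$ is compact.
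\done{Lemma \ref{lem-bruhat}}

\subsection{Gluing data}\label{ssec-gluing}

Write $Q^+:=Q$ and $Q^-:=\bar Q$.

\begin{defn}
A \emph{gluing datum of sign $\epsilon$} is a family of functions $\phi_P\in\CC_P^+$, indexed by $P\in\Par$ and compatible with conjugation by the Weyl group, such that
\begin{equation}\label{eqn-datum}
\CT^P_{P\circ Q}\,\phi_P=R_{P\circ Q|P\circ Q^\epsilon}\,\phi_{P\circ Q^\epsilon}\qquad\text{for all }P,Q\in\Par.
\end{equation}
Its \emph{Eisenstein sum} is $\mathsf E(\phi):=\sum_{P\text{ standard}}(-1)^{r_P}\Eis_P\phi_P$.
\end{defn}

For $\epsilon=+$, the operator on the right of \eqref{eqn-datum} is the identity. For $\epsilon=-$, it is integration over $(U_Q\cap M_P)(\BA)$.

\begin{lem}[Cancellation lemma]\label{lem-cancel}
Let $\phi$ be a gluing datum of sign $\epsilon$. Then $\mathsf T_{Q,P}\,\phi_P$ depends on $P$ only through $S:=P\circ Q^\epsilon$. More precisely,
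\[
\mathsf T_{Q,P}\,\phi_P=\Eis^Q_{Q\circ S}\,R_{Q\circ S|S}\,\phi_S.
\]
\end{lem}

\pf We have $S\cap M_Q=P\cap M_Q$, hence $Q\circ S=Q\circ P$. For $\epsilon=+$ the claim is now immediate from \eqref{eqn-datum}.

For $\epsilon=-$, we also need
\[R_{Q\circ P|P\circ Q}\,R_{P\circ Q|S}\,\phi_S=R_{Q\circ P|S}\,\phi_S.\]
The right side is an integral over the adelic points of $U_Q\cap\bar P=(U_Q\cap M_P)\ltimes(U_Q\cap\bar U_P)$. Its integrand has compact support because $\phi_S\in\CC_S^+$. The left side is the corresponding iterated integral.
\done{Lemma \ref{lem-cancel}}

\subsection{Weyl combinatorics}\label{ssec-comb}

\begin{lem}\label{lem-comb}
Let $S,Q\in\Par$ with $M_S\subset M_Q$. The sum of $(-1)^{r_P}$ over all $P\in\Par$ with $P\circ Q=S$ equals $(-1)^{r_S}$ if $S\subset\bar Q$, and vanishes otherwise.
\end{lem}

\pf Any such $P$ contains $S$. The parabolics $P\supset S$ correspond to the subsets $I$ of the set of simple roots of $S$, with $r_P=r_S-|I|$. Let $\mu$ be a central cocharacter of $M_Q$ defining $Q$. The equality $P\circ Q=S$ means $Q\cap M_P=S\cap M_P$. This holds exactly when $\langle\alpha,\mu\rangle>0$ for all $\alpha\in I$.

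If some simple root $\alpha$ has $\langle\alpha,\mu\rangle>0$, then adding or removing $\alpha$ matches the terms in pairs of opposite sign. If there is no such root, the only term is $P=S$. The latter happens exactly when $-\mu$ is dominant for $S$, that is, when $S\subset\bar Q$.
\done{Lemma \ref{lem-comb}}

\begin{prop}\label{prop-CT}
Let $\phi$ be a gluing datum and let $Q$ be standard. Put
\[
\mathsf E^Q(\phi):=\sum_{S\subset Q,\ S\text{ standard}}(-1)^{r_S}\Eis_S^Q\phi_S\in\CC_Q^+.
\]
\begin{itemize}
\item[(1)] If $\phi$ has sign $-$, then $\CT_Q\mathsf E(\phi)=\mathsf E^Q(\phi)$.
\item[(2)] If $\phi$ has sign $+$, then $\CT_{\bar Q}\mathsf E(\phi)=R_Q\,\mathsf E^Q(\phi)$.
\end{itemize}
\end{prop}

\pf Let $\epsilon$ be the sign of $\phi$, and put $Q':=Q^{-\epsilon}$. Then $(Q')^\epsilon=\bar Q$ and $\Par_{Q'}=\Par_Q$. By Lemma \ref{lem-bruhat},
\[
\CT_{Q'}\mathsf E(\phi)=\sum_{P\in\Par_Q}(-1)^{r_P}\mathsf T_{Q',P}\,\phi_P.
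\]
Group the terms according to $S=P\circ\bar Q$. Note that $P\in\Par_Q$ if and only if $S\in\Par_Q$. By Lemmas \ref{lem-cancel} and \ref{lem-comb}, only the groups with $S\subset Q$ survive. The members of $\Par_Q$ contained in $Q$ are the standard parabolics contained in $Q$. Thus
\[
\CT_{Q'}\mathsf E(\phi)=\sum_{S\subset Q,\ S\text{ standard}}(-1)^{r_S}\Eis^{Q'}_{Q'\circ S}\,R_{Q'\circ S|S}\,\phi_S.
\]
If $Q'=Q$, then $Q'\circ S=S$ and we obtain (1). If $Q'=\bar Q$, each term is an integral over $\bar U_Q(\BA)$ followed by a sum over $(S\cap M_Q)(F)\backslash M_Q(F)$. The two operations commute, since $\Eis_S^Q|\phi_S|$ is continuous and $\bh_Q$ is bounded below on its support. This gives (2).
\done{Proposition \ref{prop-CT}}

\section{Proof of the duality theorem}\label{sect-proof}

In \S\ref{ssec-data} we attach gluing data to the elements of $\CA^+$ and $\CA^-$. We prove Theorem \ref{thm-main} in \S\ref{ssec-main} and Theorem \ref{thm-form} in \S\ref{ssec-form}.

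\subsection{The two gluing data}\label{ssec-data}

For $f\in\CA^+$, the functions $\phi_P(f):=\CT_Pf$ form a gluing datum of sign $+$, by transitivity of constant terms. For $f\in\CA^-$, put
\[\psi_P(f):=R_P^{-1}\CT_{\bar P}f\in\CC_P^+.\]
By definition, $\sD f=\mathsf E(\phi(f))$ and $\sL f=\mathsf E(\psi(f))$.

\begin{lem}\label{lem-minus}
For $f\in\CA^-$, the family $\psi=\psi(f)$ is a gluing datum of sign $-$.
\end{lem}

\pf Compatibility with conjugation is clear. Fix $P$ and $Q$, and put $S:=P\circ\bar Q$ and $N:=U_Q\cap M_P$. Then $\bar U_S=N\ltimes\bar U_P$. We must show that
\[
\int_{[N]}\psi_P(ng)\,dn=\int_{N(\BA)}\psi_S(ng)\,dn.
\]
The coordinates of $\bh_P$ are among those of $\bh_S$, and they are invariant under left translation by $N(\BA)$. So both sides lie in $\widetilde\CC_P^+$. By Proposition \ref{prop-adelic}, it suffices to compare their images under $R_P$.

The left side becomes $\int_{[N]}\CT_{\bar P}f(ng)\,dn=\CT_{\bar S}f(g)$. The right side becomes $R_S\psi_S(g)$, which is also $\CT_{\bar S}f(g)$.
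\done{Lemma \ref{lem-minus}}

\subsection{Proof of Theorem \ref{thm-main}}\label{ssec-main}

For a standard parabolic $S$, the sum of $(-1)^{r_Q}$ over $Q\supset S$ vanishes unless $S=G$. Hence every gluing datum $\phi$ satisfies
\begin{equation}\label{eqn-mobius}
\sum_{Q\text{ standard}}(-1)^{r_Q}\Eis_Q\mathsf E^Q(\phi)=\sum_{S\subset Q}(-1)^{r_Q+r_S}\Eis_S\phi_S=\phi_G.
\end{equation}

Let $f\in\CA^-$. By Lemma \ref{lem-minus} and Proposition \ref{prop-CT}(1),
\begin{equation}\label{eqn-CTL}
\CT_Q\sL f=\mathsf E^Q(\psi(f))\in\CC_Q^+
\end{equation}
for all standard $Q$. So $\sL f\in\CA^+$, and \eqref{eqn-mobius} gives $\sD\sL f=\psi_G(f)=f$.

Let $f\in\CA^+$. By Proposition \ref{prop-CT}(2),
\[\CT_{\bar Q}\sD f=R_Q\mathsf E^Q(\phi(f))\in\CC_{\bar Q}^-\]
for all standard $Q$. Every parabolic is conjugate to such a $\bar Q$, so $\sD f\in\CA^-$. The same formula gives $\psi_Q(\sD f)=\mathsf E^Q(\phi(f))$. Then \eqref{eqn-mobius} gives $\sL\sD f=\phi_G(f)=f$.

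Finally, $\Eis_P$ and $\CT_P$ commute with the actions on the right. Hence so do $\sD$ and its inverse.
\done{Theorem \ref{thm-main}}

\subsection{Proof of Theorem \ref{thm-form}}\label{ssec-form}

Invariance follows from the equivariance of $\sL$. If $\CB(f,\cdot)=0$, then $\sL f=0$, so $f=0$ by Theorem \ref{thm-main}. Only symmetry remains.

Let $\langle\,,\rangle_P$ be the integration pairing on $[G]_P:=U_P(\BA)M_P(F)\backslash G(\BA)$.

\begin{lem}\label{lem-adjoint}
Let $f\in\CA_c$ and $\psi'\in\CC_{\bar P}^+$. Then
\[
\langle\psi_P(f),R_{\bar P}\psi'\rangle_P=\langle\CT_{\bar P}f,\psi'\rangle_{\bar P},
\]
and both integrals converge absolutely.
\end{lem}

\pf Put $\psi:=\psi_P(f)$. We first show that $\supp\psi\cap\{\bh_P\le T\}$ is compact in $[G]_P$ for every $T$. As in \S\ref{ssec-kernel}, we view our functions as vector-valued functions on $M_P(F)\backslash M_P(\BA)$. By Lemma \ref{lem-height}(1), the support of $\CT_{\bar P}f$ meets every region $\{\bh_P\le T'\}$ in a compact set.

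Let $\xi$ be the inverse kernel of Proposition \ref{prop-adelic}. Suppose that $\psi(m)\ne0$ and $\bh_P(m)\le T$. Then $my\in\supp\CT_{\bar P}f$ for some $y\in\supp\xi$. Since $\bh_P(y)$ is bounded above, $my$ lies in a fixed compact set. Then $\bh_P(y)=\bh_P(my)-\bh_P(m)$ is bounded below, so $y$ lies in a fixed compact set as well. Hence so does $m$.

The function $R_{\bar P}|\psi'|$ is continuous, and it is supported in some region $\{\bh_P\le T\}$. Therefore
\[
\int_{M_P(F)\backslash G(\BA)}|\psi\psi'|=\langle|\psi|,R_{\bar P}|\psi'|\rangle_P<\infty.
\]
Now evaluate $\int_{M_P(F)\backslash G(\BA)}\psi\psi'$ in two ways, integrating first over $U_P(\BA)$ or first over $\bar U_P(\BA)$. We get $\langle\psi,R_{\bar P}\psi'\rangle_P=\langle R_P\psi,\psi'\rangle_{\bar P}$.
\done{Lemma \ref{lem-adjoint}}

Let $f_1,f_2\in\CA_c$. Unfolding the Eisenstein series gives
\[
\CB(f_1,f_2)=\sum_{P\text{ standard}}(-1)^{r_P}\langle\psi_P(f_1),\CT_Pf_2\rangle_P,
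\]
and each term depends only on the conjugacy class of $P$. Apply Lemma \ref{lem-adjoint} with $\psi'=\psi_{\bar P}(f_2)$. The term of $P$ becomes $\langle\psi_{\bar P}(f_2),\CT_{\bar P}f_1\rangle_{\bar P}$. The map $P\mapsto\bar P$ permutes the conjugacy classes of parabolics and preserves $r_P$. So the sum equals $\CB(f_2,f_1)$.
\done{Theorem \ref{thm-form}}

We end with a counterpart, valid over any global field, of the strange functional equation of \cite{Gai}.

\begin{cor}\label{cor-FE}
Let $Q$ be standard and let $\phi\in\CC_Q$ have compact support. Then
\[
\sL\Eis_Q\phi=\sum_{P\subset Q,\ P\text{ standard}}(-1)^{r_P}\Eis_{\bar P}\,R_{\bar P}^{-1}\,\CT^Q_P\phi.
\]
\end{cor}

\pf We have $\Eis_Q\phi\in\CA_c$, and $\CT_P^Q\phi\in\CC_P^-$ by Lemma \ref{lem-height}(1). For $f\in\CA_c$, the symmetry of $\CB$ and \eqref{eqn-CTL} give
\[
\CB(\Eis_Q\phi,f)=\langle\CT_Q\sL f,\phi\rangle_Q=\sum_{P\subset Q}(-1)^{r_P}\langle\psi_P(f),\CT^Q_P\phi\rangle_P.
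\]
By Lemma \ref{lem-adjoint}, the pairing indexed by $P$ equals $\langle\CT_{\bar P}f,R_{\bar P}^{-1}\CT_P^Q\phi\rangle_{\bar P}$. This is the integral of $f$ against $\Eis_{\bar P}R_{\bar P}^{-1}\CT^Q_P\phi$. Since $f$ is arbitrary, the formula follows.
\done{Corollary \ref{cor-FE}}

\begin{thebibliography}{Art89}

\bibitem[Art80]{Art80} J.~Arthur, \emph{A trace formula for reductive groups II: applications of a truncation operator}, Compositio Math. 40 (1980).

\bibitem[Art83]{Art83} J.~Arthur, \emph{A Paley--Wiener theorem for real reductive groups}, Acta Math. 150 (1983).

\bibitem[Art89]{Art89} J.~Arthur, \emph{Intertwining operators and residues I. Weighted characters}, J. Funct. Anal. 84 (1989).

\bibitem[BC]{BC} D.~Beraldo and L.~Chen, \emph{Automorphic gluing}, arXiv preprint, April 2022.

\bibitem[Ber]{Ber} J.~Bernstein, \emph{Le ``centre'' de Bernstein} (written by P.~Deligne), in Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, 1984.

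\bibitem[BK]{BK} R.~Bezrukavnikov and D.~Kazhdan, \emph{Geometry of second adjointness for $p$-adic groups}, Represent. Theory 19 (2015).

\bibitem[BS]{BS} E.~P.~van den Ban and H.~Schlichtkrull, \emph{Paley--Wiener spaces for real reductive Lie groups}, Indag. Math. 16 (2005).

\bibitem[Che]{Che} L.~Chen, \emph{Deligne--Lusztig duality on the moduli stack of bundles}, Represent. Theory 27 (2023).

\bibitem[DW]{DW} V.~Drinfeld and J.~Wang, \emph{On a strange invariant bilinear form on the space of automorphic forms}, Selecta Math. 22 (2016); arXiv:1503.04705.

\bibitem[Gai]{Gai} D.~Gaitsgory, \emph{A ``strange'' functional equation for Eisenstein series and miraculous duality on the moduli stack of bundles}, Ann. Sci. \'Ec. Norm. Sup\'er. 50 (2017).

\bibitem[MW]{MW} C.~M{\oe}glin and J.-L.~Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge Tracts in Mathematics 113, 1995.

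\bibitem[Wal]{Wal} J.-L.~Waldspurger, \emph{La formule de Plancherel pour les groupes $p$-adiques (d'apr\`es Harish-Chandra)}, J. Inst. Math. Jussieu 2 (2003).

\bibitem[Wan]{Wan} J.~Wang, \emph{On an invariant bilinear form on the space of automorphic forms via asymptotics}, Selecta Math. 24 (2018); arXiv:1609.00400.

\end{thebibliography}

\end{document}
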